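\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Lipc}{\mathrm{Lip}_c(X)}

\begin{document}

\title[Reverse quasi-Riesz inequalities without heat kernel estimates]
{Reverse quasi-Riesz inequalities on the Vicsek cable system without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devyver and Russ found the critical exponent for the inequality
$\|\Delta^{\gamma}e^{-\Delta}f\|_p\lesssim\|\nabla f\|_p$ on the Vicsek cable system. We give a short proof of their theorem, and we do not need their restriction $\gamma\ge\frac12$. The positive and the negative statements both come from one explicit function, which goes from $0$ to $1$ across a piece of the tree and has a small Laplacian. No estimate of the heat kernel or of its gradient is used. From the heat semigroup we only need properties shared by all symmetric Markov semigroups.
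\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $S\lesssim T$ when $S\le CT$ with a constant $C$ that depends only on the dimension and on the exponents under consideration, and $S\simeq T$ when $S\lesssim T\lesssim S$. The exponent conjugate to $p$ is denoted by $p'$.

On a complete Riemannian manifold, with non-negative Laplacian $\Delta$, the \emph{reverse Riesz inequality}
\begin{equation}\label{RRp}\tag{$\mathrm{RR}_p$}
\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p
\end{equation}
always holds for $p=2$. Auscher and Coulhon \cite{AC} obtained it for $q<p<2$ from volume doubling and the scaled $L^q$ Poincar\'e inequality. Spaces that look like a fractal at large scales behave differently: Chen, Coulhon, Feneuil and Russ \cite{CCFR} showed that \eqref{RRp} fails for every $p\in(1,2)$ on Vicsek graphs and manifolds. One is then led to change the power of $\Delta$, and to damp the high frequencies by a factor $e^{-\Delta}$, as in the quasi-Riesz transforms of \cite{Chen,DRY}. This gives the \emph{reverse quasi-Riesz inequality}
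\begin{equation}\label{RR}\tag{$\mathrm{RR}_{p,\gamma}$}
\|\Delta^{\gamma}e^{-\Delta}f\|_p\lesssim\|\nabla f\|_p ,
\end{equation}
which Devyver and Russ \cite{DR} studied on the Vicsek cable system. The aim of this note is an elementary proof of their main theorem.

\subsection{The Vicsek cable system}\label{sec:setting}
Fix an integer $N\ge2$, and set
\[
Q=\Big[0,\tfrac{2}{\sqrt N}\Big]^N,\qquad \alpha=\frac{\log(2^N+1)}{\log 3},\qquad \beta=\alpha+1 .
\]
Let $X_0$ be the union of the $2^N$ unit segments that join the center of $Q$ to its corners. Given $X_n\subset 3^nQ$, cut $3^{n+1}Q$ into $3^N$ equal cubes, and put a translate of $X_n$ in the central cube and in each of the $2^N$ corner cubes. The union of these translates is $X_{n+1}$. The \emph{Vicsek cable system} is the increasing union $X=\bigcup_nX_n$. The copies of $X_n$ produced by this construction are the \emph{$n$-skeletons}, and the unit segments that form the $0$-skeletons are the \emph{cables}. The center and the corners of a skeleton are those of the cube it spans.

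The corner cubes are pairwise disjoint, and each of them touches the central cube at a single corner. By induction, $X$ is a tree, and two distinct $n$-skeletons can only meet at a common corner. We write $[x,y]$ for the arc of $X$ from $x$ to $y$, $m$ for the length measure, and $d(x,y)=m([x,y])$. All norms $\|\cdot\|_p$ and the pairing $\langle\cdot,\cdot\rangle$ refer to $m$.

Let $\nabla u$ be the derivative of $u$ along the cables. It depends on an orientation of the cables, but $|\nabla u|$ and $\nabla u\,\nabla v$ do not. Let $\calF$ be the space of continuous functions $u\in L^2$ that are absolutely continuous on each cable and satisfy $\nabla u\in L^2$. The Laplacian $\Delta$ is the non-negative self-adjoint operator associated with the Dirichlet form
\[
\calE(u,v)=\int_X\nabla u\,\nabla v\,dm,\qquad u,v\in\calF .
\]
Thus $u\in\calD(\Delta)$ and $\Delta u=w$ if and only if $u\in\calF$, $w\in L^2$ and $\calE(u,v)=\langle w,v\rangle$ for all $v\in\calF$. We say that \eqref{RR} holds if it holds on the space $\Lipc$ of compactly supported Lipschitz functions. Using smooth functions instead makes no difference, see Remark \ref{rem:smooth}.

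\subsection{Statement of the result}

\begin{Thm}\label{thm:main}
Let $p\in(1,\infty)$ and $\gamma\in(0,1)$, and set
\[
\gamma_p=\frac{\alpha+p-1}{p(\alpha+1)} .
\]
On the Vicsek cable system, \eqref{RR} holds if $\gamma>\gamma_p$ and fails if $\gamma<\gamma_p$.
\end{Thm}

\begin{Rem}
The main theorem of Devyver and Russ \cite[Theorem 1.8]{DR} is phrased in terms of
\[
p^*=\begin{cases}
+\infty&\text{if }\gamma\le\frac1{\alpha+1},\\[2pt]
\frac{\alpha-1}{\gamma(\alpha+1)-1}&\text{if }\frac1{\alpha+1}<\gamma<\frac{\alpha}{\alpha+1},\\[2pt]
1&\text{if }\gamma\ge\frac{\alpha}{\alpha+1}.
\end{cases}
\]
It asserts \eqref{RR} for $p>p^*$ and $\gamma\ge\frac12$, and its failure for $p<p^*$. As $p$ runs over $(1,\infty)$, $\gamma_p$ decreases strictly from $\frac\alpha{\alpha+1}$ to $\frac1{\alpha+1}$, and $\gamma_{p^*}=\gamma$ in the middle case. Hence $p>p^*$ is equivalent to $\gamma>\gamma_p$, and $p<p^*$ to $\gamma<\gamma_p$. Theorem \ref{thm:main} therefore contains their theorem, together with the case $p>p^*$, $\gamma<\frac12$ conjectured in \cite[Remark 1.9]{DR}. As in \cite{DR}, nothing is claimed for $\gamma=\gamma_p$.
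\end{Rem}

We know of three earlier proofs of results of this kind.

\begin{itemize}
\item In \cite{DR}, the positive part goes through Poincar\'e inequalities on subtrees, a partition of unity adapted to a Whitney covering, a Calder\'on--Zygmund decomposition, a weak type estimate and interpolation. It uses pointwise bounds for the time derivative and the gradient of the heat kernel. The negative part uses a Nash inequality and a lower bound for the heat kernel, with a separate argument for $\gamma\le1/\beta$.

\item Feneuil \cite{Fen} obtained the full range $\gamma\ne\gamma_p$ on Vicsek graphs, and so proved the discrete version of the conjecture just mentioned. He uses sub-Gaussian upper bounds, tent spaces and complex interpolation of Sobolev spaces.

\item Baudoin, Chen and Chen \cite[Theorem 1.1]{BCC} obtained the same range on real trees that are Ahlfors regular at all scales. Their argument is the most direct of the three, and the closest to ours. It is built on two-sided sub-Gaussian heat kernel estimates, taken from earlier work. For the positive part, they insert an $L^{p'}$ estimate for the gradient of the semigroup in an integral formula for $\Delta^\gamma$, and conclude by duality. For the negative part, they estimate the action of the semigroup on cutoff functions.
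\end{itemize}

The last two papers do not require self-similarity, and \cite{BCC} also settles the critical exponent in its setting. What is new here is a proof that bypasses the heat kernel theory on which all three rest. Its place is taken by two lemmas, whose proofs need only Fubini's theorem and H\"older's inequality. Apart from the spectral theorem, we quote only the contractivity and the analyticity on $L^p$ of symmetric Markov semigroups, which involve no geometry.

\medskip

\noindent{\bf Idea of the proof of Theorem \ref{thm:main}:} at the scale $r=3^n$, the tree splits into ``arms'' of length $r$ and measure $r^\alpha$, which touch each other only at their two ends. On each arm we write down a function that goes from $0$ to $1$, with no flux through the ends and with a Laplacian of size $r^{-\beta}$ (Lemma \ref{lem:step}). Using it to interpolate the values of $f$ at the ends, we get a function $g$ for which both $f-g$ and $r^\beta\Delta g$ are controlled by $\nabla f$ (Lemma \ref{lem:dec}). This bounds $\Delta e^{-t\Delta}f$ for $t\simeq r^\beta$, and the positive result follows by integrating in $t$. The negative result follows by pairing a tent function $f$ with its own $\Delta g$.

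Several ingredients are borrowed. Estimating a semigroup through a splitting $f=(f-g)+g$ is the classical $K$-functional method, see \cite{BB}. Gluing functions with vanishing normal derivatives is how splines and bump functions are built on finitely ramified fractals \cite{SU,RST}; see also \cite{CQ} for decompositions of Sobolev spaces on such sets. The geodesic estimate \eqref{eq:osc} and the integral formula behind \eqref{eq:frac} are used in \cite{DR}, and the last integration in Section \ref{sec:pos} is the one in \cite{BCC}. The tent function is the test function of \cite{CCFR,DR}.

\section{Reverse quasi-Riesz inequalities by interpolation on arms}

\subsection{Some general facts about the heat semigroup}
Let $1<s<\infty$. The semigroup associated with any symmetric Dirichlet form is contractive on $L^s$, and it is a bounded analytic semigroup on $L^s$ (see \cite[Chapter III, Theorem 1]{Stein} or \cite[Theorems 1.4.1 and 1.4.2]{Davies}). Hence, for all $t>0$,
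\begin{align}
\|\Delta e^{-t\Delta}u\|_s&\le\|\Delta u\|_s, && u\in\calD(\Delta),\label{eq:contr}\\
\|\Delta e^{-t\Delta}u\|_s&\lesssim t^{-1}\|u\|_s, && u\in L^2\cap L^s.\label{eq:anal}
\end{align}
For $0<\theta<1$ and $u\in\calD(\Delta)$, the spectral theorem gives
$\Gamma(1-\theta)\Delta^\theta u=\int_0^\infty\Delta e^{-t\Delta}u\;t^{-\theta}dt$, and this integral converges absolutely in $L^2$. By Minkowski's inequality,
\begin{equation}\label{eq:frac}
\|\Delta^\theta u\|_s\lesssim\int_0^\infty\|\Delta e^{-t\Delta}u\|_s\,\frac{dt}{t^\theta},\qquad u\in\calD(\Delta).
\end{equation}

\subsection{The arms of the Vicsek cable system}
Let $n\ge0$ and $r=3^n$. The following properties of an $n$-skeleton are immediate by induction. It is invariant under the symmetries of its cube, its measure is $2^N(2^N+1)^n=2^Nr^\alpha$, and all its points are within distance $r$ of its center. Exactly $2^N$ cables leave the center, and each of them begins a straight segment of length $r$ that leads to a corner. Removing the center therefore leaves $2^N$ isometric components, each containing one corner.

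\begin{Def}
An \emph{$n$-arm} is the closure $A$ of one of these components. Its \emph{ends} are the center $a=a_A$ of the skeleton and the corner $b=b_A$ that lies in $A$.
\end{Def}

The $n$-arms are subtrees that cover $X$, two of them can only meet at a common end, and
\begin{equation}\label{eq:arm}
m(A)=r^\alpha,\qquad d(a,b)=r,\qquad d(a,x)\le r\quad\text{for all }x\in A.
\end{equation}
If $n\ge1$, let $a'$ and $b'$ be the points of $[a,b]$ at distance $r/3$ and $2r/3$ from $a$. Then $A$ contains an $(n-1)$-arm $A^-$ with ends $a,a'$, taken from the central $(n-1)$-skeleton, and an $(n-1)$-arm $A^+$ with ends $b',b$, taken from the $(n-1)$-skeleton at the corner $b$ (see Figure \ref{fig:arm}). We have
\begin{equation}\label{eq:subarms}
d(a,y)\le r/3\quad\text{for }y\in A^-,\qquad [a,b']\subset[a,y]\quad\text{for }y\in A^+.
\end{equation}
The first property is \eqref{eq:arm} for $A^-$. The second holds because $A^+\setminus\{b'\}$ is connected and contains $b$, so that $b'$ separates it from $a$.

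\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw (0,0)--(9,0) (4,-1)--(4,1) (6,-3)--(6,3) (5,2)--(7,2) (5,-2)--(7,-2);
\draw[line width=2pt,blue] (0,0)--(3,0) (2,-1)--(2,1);
\draw[line width=2pt,red] (6,0)--(9,0) (8,-1)--(8,1);
\foreach \x in {0,3,6,9} \fill (\x,0) circle (0.13);
\node[below] at (0,-0.1) {$a$};
\node[below] at (3,0) {$a'$};
\node[below left] at (6,0) {$b'$};
\node[below] at (9,-0.05) {$b$};
\node[above,blue] at (2,1) {$A^-$};
\node[above,red] at (8,1) {$A^+$};
\end{tikzpicture}
\caption{A $2$-arm for $N=2$, with $A^-$ and $A^+$ in bold}\label{fig:arm}
\end{figure}

\subsection{A transition function on an arm}
We put a uniform source on $A^+$ and an equal sink on $A^-$. Since $A$ is a tree, the flux through a point is the total charge lying beyond it, and so the potential is explicit.

\begin{Lem}\label{lem:step}
Let $n\ge1$, $r=3^n$, and let $A$ be an $n$-arm with ends $a,b$. There are a Lipschitz function $\varphi_A$ and a bounded function $w_A$ on $A$ such that
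\[
\varphi_A(a)=0,\qquad\varphi_A(b)=1,\qquad|\varphi_A|\le3,\qquad|w_A|\le(3/r)^{\beta},
\]
and
\begin{equation}\label{eq:green}
\int_A\nabla\varphi_A\,\nabla v\,dm=\int_Aw_A\,v\,dm\qquad\text{for all }v\in\calF.
\end{equation}
\end{Lem}

\begin{proof}
Orient the cables of $A$ away from $a$. Let $\sigma=\mathbf 1_{A^+}-\mathbf 1_{A^-}$ and $\mu=m(A^+)=m(A^-)=(r/3)^\alpha$. For $z\in A$, let $A_z=\{y\in A:z\in[a,y]\}$ be the part of $A$ beyond $z$. Define
\[
j(z)=\int_{A_z}\sigma\,dm,\qquad\psi(x)=\int_{[a,x]}j\,dm .
\]
Then $\nabla\psi=j$ almost everywhere and $|j|\le\mu$, so $|\psi|\le\mu r$ by \eqref{eq:arm}. By Fubini's theorem, and because $\int_A\sigma\,dm=0$,
\[
\int_A\nabla\psi\,\nabla v\,dm
=\int_A\sigma(y)\Big(\int_{[a,y]}\nabla v\,dm\Big)dm(y)
=\int_A\sigma\,\big(v-v(a)\big)\,dm=\int_A\sigma v\,dm .
\]
By \eqref{eq:subarms}, $A_z$ contains $A^+$ when $z\in[a,b']$, and $A_z$ is disjoint from $A^-$ when $z\in(a',b]$. Hence $j\ge0$ on $[a,b]$, and $j=\mu$ on the middle third $(a',b']$. It follows that $\psi(b)\ge\mu r/3=(r/3)^\beta$. Take $\varphi_A=\psi/\psi(b)$ and $w_A=\sigma/\psi(b)$.
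\end{proof}

\subsection{A decomposition at a single scale}
There is no boundary term in \eqref{eq:green}. This is what allows the functions $\varphi_A$ to be glued together without leaving the domain of $\Delta$.

\begin{Lem}\label{lem:dec}
Let $n\ge1$, $r=3^n$ and $f\in\Lipc$. Define $g$ on each $n$-arm $A$ by
\[
g=f(a_A)+\big(f(b_A)-f(a_A)\big)\varphi_A .
\]
Then $g\in\calD(\Delta)$, and $\Delta g=\big(f(b_A)-f(a_A)\big)w_A$ on $A$. Moreover, for $1<p<\infty$,
\begin{equation}\label{eq:dec}
\|f-g\|_p+r^\beta\|\Delta g\|_p\lesssim r^{\beta\gamma_p}\|\nabla f\|_p .
\end{equation}
\end{Lem}

\begin{proof}
The function $g$ agrees with $f$ at the ends of the arms, and it vanishes on all but finitely many arms. So it is well defined and belongs to $\Lipc\subset\calF$. Multiplying \eqref{eq:green} by $f(b_A)-f(a_A)$ and summing over $A$, we find that $g\in\calD(\Delta)$, with the stated Laplacian.

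By H\"older's inequality on the arcs $[a_A,x]$, which have length at most $r$,
\begin{equation}\label{eq:osc}
M_A:=\sup_{x\in A}|f(x)-f(a_A)|\le r^{1-\frac1p}\|\nabla f\|_{L^p(A)} .
\end{equation}
On $A$ we have $|f-g|\le4M_A$ and $r^\beta|\Delta g|\le3^\beta M_A$. The $p$-th power of the left-hand side of \eqref{eq:dec} is therefore at most a constant times
\[
\sum_Am(A)M_A^p\le r^{\alpha+p-1}\|\nabla f\|_p^p=r^{p\beta\gamma_p}\|\nabla f\|_p^p.\qedhere
\]
\end{proof}

\subsection{The positive result}\label{sec:pos}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\gamma>\gamma_p$]
Let $f\in\Lipc$ and $t\ge1$. Choose $n\ge1$ such that $r=3^n$ satisfies $(r/3)^\beta\le t<r^\beta$, and let $g$ be given by Lemma \ref{lem:dec}. We apply \eqref{eq:anal} to $f-g$ and \eqref{eq:contr} to $g$, and then use \eqref{eq:dec}:
\[
\|\Delta e^{-t\Delta}f\|_p\lesssim t^{-1}\|f-g\|_p+\|\Delta g\|_p\lesssim t^{\gamma_p-1}\|\nabla f\|_p .
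\]
Now \eqref{eq:frac}, with $u=e^{-\Delta}f$, gives
\[
\|\Delta^\gamma e^{-\Delta}f\|_p\lesssim\|\nabla f\|_p\int_0^\infty(1+t)^{\gamma_p-1}\,\frac{dt}{t^\gamma},
\]
and the integral is finite because $\gamma_p<\gamma<1$.
\end{proof}

\subsection{The negative result}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\gamma<\gamma_p$]
Let $n\ge1$ and $r=3^n$. Define the tent function $f\in\Lipc$ by $f=0$ outside $X_n$ and
\[
f(x)=1-\frac1r\,m\big([a,x]\cap[a,b]\big)
\]
on each of the $2^N$ arms $A$ of $X_n$, where $a,b$ are the ends of $A$. It decreases linearly from $1$ to $0$ along each segment $[a,b]$, and its gradient vanishes off these segments. The function $g$ of Lemma \ref{lem:dec} equals $1-\varphi_A$ on the arms of $X_n$, and $0$ elsewhere. So, for $1<s<\infty$,
\begin{equation}\label{eq:sizes}
\|\nabla f\|_s\simeq r^{\frac1s-1},\qquad\|g\|_s\lesssim r^{\frac\alpha s},\qquad\|\Delta g\|_s\lesssim r^{\frac\alpha s-\beta}.
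\end{equation}

We estimate $\langle e^{-\Delta}f,\Delta g\rangle$ in two ways. First,
\[
\langle f,\Delta g\rangle=\calE(f,g)=\sum_{A\subset X_n}\frac{g(a_A)-g(b_A)}{r}=\frac{2^N}r .
\]
Since $0\le1-e^{-\lambda}\le\sqrt\lambda$ for $\lambda\ge0$, we have $\|f-e^{-\Delta}f\|_2\le\|\Delta^{1/2}f\|_2=\|\nabla f\|_2$. By \eqref{eq:sizes},
\[
|\langle f-e^{-\Delta}f,\Delta g\rangle|\le\|\nabla f\|_2\|\Delta g\|_2\lesssim r^{-1-\frac\beta2}.
\]
Consequently, for all large $n$,
\begin{equation}\label{eq:pair}
\frac1r\le\langle e^{-\Delta}f,\Delta g\rangle=\langle\Delta^\gamma e^{-\Delta}f,\Delta^{1-\gamma}g\rangle\le\|\Delta^\gamma e^{-\Delta}f\|_p\,\|\Delta^{1-\gamma}g\|_{p'} .
\end{equation}
Second, \eqref{eq:frac} with $\theta=1-\gamma$, combined with \eqref{eq:contr}, \eqref{eq:anal} and \eqref{eq:sizes}, yields
\[
\|\Delta^{1-\gamma}g\|_{p'}\lesssim r^{\frac{\alpha}{p'}}\int_0^\infty\min\big(r^{-\beta},t^{-1}\big)\frac{dt}{t^{1-\gamma}}
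\simeq r^{\frac\alpha{p'}-\beta+\beta\gamma}=r^{\beta\gamma-\frac\alpha p-1}.
\]
Inserting this in \eqref{eq:pair}, we obtain
\[
\|\Delta^\gamma e^{-\Delta}f\|_p\gtrsim r^{\frac\alpha p-\beta\gamma}\simeq r^{\beta(\gamma_p-\gamma)}\|\nabla f\|_p .
\]
As $\gamma<\gamma_p$, letting $n\to\infty$ shows that \eqref{RR} fails.
\end{proof}

\begin{Rem}\label{rem:smooth}
For $\gamma<\gamma_p$, the inequality also fails on the smaller class of compactly supported functions that are smooth on each cable and constant near each vertex. Indeed, let $f\in\Lipc$. On each of the finitely many cables where $f$ is not constant, approximate $\nabla f$ in $L^p$ by smooth functions with the same integral and with compact support in the open cable. Integrating, we get functions $f_k$ of the smaller class that agree with $f$ at the vertices, with $f_k\to f$ in $L^2$ and $\nabla f_k\to\nabla f$ in $L^p$. Since $\Delta^\gamma e^{-\Delta}$ is bounded on $L^2$, Fatou's lemma along a subsequence would carry \eqref{RR} from the $f_k$ to $f$.
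\end{Rem}

\begin{thebibliography}{99}

\bibitem{AC} P. Auscher and T. Coulhon, \emph{Riesz transform on manifolds and Poincar\'e inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 531--555.

\bibitem{BCC} F. Baudoin, A. Chen and L. Chen, \emph{Riesz transform on Ahlfors regular metric trees}, arXiv:2609.33858 (2026).

\bibitem{BB} P. L. Butzer and H. Berens, \emph{Semi-groups of operators and approximation}, Springer, 1967.

\bibitem{CQ} S. Cao and H. Qiu, \emph{Sobolev spaces on p.c.f. self-similar sets: critical orders and atomic decompositions}, arXiv:1904.00342 (2019).

\bibitem{Chen} L. Chen, \emph{Sub-Gaussian heat kernel estimates and quasi Riesz transforms for $1\le p\le2$}, Publ. Mat. \textbf{59} (2015), 313--338.

\bibitem{CCFR} L. Chen, T. Coulhon, J. Feneuil and E. Russ, \emph{Riesz transform for $1\le p\le2$ without Gaussian heat kernel bound}, J. Geom. Anal. \textbf{27} (2017), 1489--1514.

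\bibitem{Davies} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge Tracts in Mathematics 92, Cambridge University Press, 1989.

\bibitem{DR} B. Devyver and E. Russ, \emph{Reverse inequalities for quasi-Riesz transform on the Vicsek cable system}, arXiv:2403.02779 (2024).

\bibitem{DRY} B. Devyver, E. Russ and M. Yang, \emph{Gradient estimate for the heat kernel on some fractal-like cable systems and quasi-Riesz transforms}, Int. Math. Res. Not. IMRN (2023).

\bibitem{Fen} J. Feneuil, \emph{Reverse inequalities for super-Riesz transforms on graphs with a slow diffusion}, arXiv:2606.05475 (2026).

\bibitem{RST} L. G. Rogers, R. S. Strichartz and A. Teplyaev, \emph{Smooth bumps, a Borel theorem and partitions of smooth functions on p.c.f. fractals}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1765--1790.

\bibitem{Stein} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Annals of Mathematics Studies 63, Princeton University Press, 1970.

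\bibitem{SU} R. S. Strichartz and M. Usher, \emph{Splines on fractals}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 331--360.

\end{thebibliography}

\end{document}
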